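\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[The Steklov--Neumann diagram]{The joint range of the first Steklov and Neumann eigenvalues of planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of normalized first Steklov and Neumann eigenvalues of planar Lipschitz domains, proving a conjecture of Henrot and Michetti \cite{HM}. We also describe these pairs for each number of boundary components. Finally, we show that the inequality between the two eigenvalues conjectured for convex planar domains fails for convex domains in every higher dimension.
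\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be a domain, by which we always mean a bounded connected open set with Lipschitz boundary, and let $\nu$ be its outward unit normal. We write $\sigma_1(\Omega)$ and $\mu_1(\Omega)$ for the smallest positive eigenvalues of the Steklov and Neumann problems
\[
\left\{\begin{array}{ll}\Delta v=0&\text{in }\Omega,\\ \partial_\nu v=\sigma v&\text{on }\partial\Omega,\end{array}\right.
\qquad\qquad
\left\{\begin{array}{ll}-\Delta u=\mu u&\text{in }\Omega,\\ \partial_\nu u=0&\text{on }\partial\Omega.\end{array}\right.
\]
The Steklov eigenvalues are those of the Dirichlet-to-Neumann operator, see the surveys \cite{GP,CGGS}. In the plane both problems describe a free membrane, with mass spread over the boundary in the first case and over the interior in the second. Multiplying by the total mass gives the scale invariant quantities
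\[
S(\Omega):=\sigma_1(\Omega)\,|\partial\Omega|,\qquad N(\Omega):=\mu_1(\Omega)\,|\Omega|.
\]

Sharp upper bounds are known for each of them. Let $\D$ be the unit disk. The inequality of Szeg\H o \cite{Szego} and Weinberger \cite{Weinberger} states that
\begin{equation}\label{SW}
N(\Omega)\le N_*:=\pi\mu_1(\D)\approx 10.65
\end{equation}
for every planar domain, with equality only for disks. Weinstock \cite{Weinstock} proved that $S(\Omega)\le S(\D)=2\pi$ if $\Omega$ is simply connected. Without a topological restriction, the upper bound of Kokarev \cite{Kokarev} and the construction of Girouard, Karpukhin and Lagac\'e \cite{GKL} give
\begin{equation}\label{8pi}
\sup\{S(\Omega):\ \Omega\subset\R^2\text{ a smooth domain}\}=8\pi.
\end{equation}

Henrot and Michetti \cite{HM} asked which values $S$ and $N$ can take simultaneously. The answer is recorded by the Blaschke--Santal\'o diagram
\[
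\E:=\{(S(\Omega),N(\Omega)):\ \Omega\subset\R^2\text{ a domain}\}.
\]
They showed that the closure of $\E$ is $[0,8\pi]\times[0,N_*]$, and they conjectured an exact description of $\E$ itself \cite[Conjecture 1]{HM}. Our first result confirms it.

\begin{thm}\label{main}
We have
\[
\E=\big((0,8\pi)\times(0,N_*)\big)\cup\{(2\pi,N_*)\},
\]
and every point of $\E$ is realized by a smooth domain.
\end{thm}

We deduce this from a finer statement in which the topology is prescribed. Let $\E_b$ be the part of $\E$ realized by domains with exactly $b$ boundary components. For a positive weight $\rho$ on $\partial\Omega$, let $\sigma_1(\Omega,\rho)$ be the first positive eigenvalue for the boundary condition $\partial_\nu v=\sigma\rho v$.

\begin{defi}
For $b\ge1$ we set
\[
\Sigma_b:=\sup_{\omega,\rho}\ \sigma_1(\omega,\rho)\int_{\partial\omega}\rho\,ds,
\]
where $\omega$ ranges over the smooth planar domains with $b$ boundary components and $\rho$ over the smooth positive functions on $\partial\omega$.
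\end{defi}

By uniformization, $\Sigma_b$ is the supremum of $\sigma_1$ times boundary length over all compact Riemannian surfaces of genus zero with $b$ boundary components. Thus $\Sigma_1=2\pi$ by \cite{Weinstock}. Fraser and Schoen \cite{FS} proved that $\Sigma_2=4\pi/t_0$, where $t_0\approx1.2$ solves $t=\coth t$, and that this value is attained by the critical catenoid.

\begin{thm}\label{fixedb}
We have
\[
\E_1=\big((0,2\pi)\times(0,N_*)\big)\cup\{(2\pi,N_*)\},
\]
and $\E_b=(0,\Sigma_b)\times(0,N_*)$ for every $b\ge2$. Every point of $\E_b$ is realized by a smooth domain with $b$ boundary components.
\end{thm}

\begin{coro}\label{nomax}
For $b\ge2$, the functional $\sigma_1(\Omega)|\partial\Omega|$ has no maximizer among planar Lipschitz domains with $b$ boundary components.
\end{coro}

The proof of Theorem \ref{fixedb} has two parts. To fill the open rectangle, we construct a two-parameter family of weighted domains in which each parameter moves only one of the two eigenvalues. We then replace the weights by oscillations of the boundary. This last device is due to Bucur and Nahon \cite{BN} and is also used in \cite{HM}. We need a version which is uniform in the parameters, so that a topological argument produces exact values.

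To exclude the right-hand side of the rectangle, we show that the first eigenfunctions of a maximizer define a weakly conformal map into a ball. This step adapts to Lipschitz domains the variational argument of Nadirashvili \cite{Nad} and Fraser and Schoen \cite{FS}. On a flat domain the maximum principle then reverses an elementary upper bound for $\sigma_1$, and this forces the domain to be a disk.

Theorem \ref{main} shows that, apart from the disk, neither of $S$ and $N$ restricts the other. For convex planar domains, on the other hand, Henrot and Michetti proved that $N/S\ge\pi^2/(6\sqrt[3]{18})$ and conjectured that $N/S\ge1$. We do not settle that conjecture, but we show that it cannot extend beyond the plane. Note that $N/S$ is scale invariant in every dimension.

\begin{thm}\label{convex}
For every $d\ge3$ there is a convex polytope $\Omega\subset\R^d$ such that
\[
\mu_1(\Omega)\,|\Omega|<\sigma_1(\Omega)\,|\partial\Omega|.
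\]
\end{thm}

Section 2 fixes a common variational setting for the two eigenvalues. Section 3 treats oscillating boundaries, and Section 4 treats maximizers of $S$. Theorems \ref{main} and \ref{fixedb} are proved in Section 5, and Theorem \ref{convex} in Section 6.

\section{Preliminaries}

Until Section 6 all domains are planar, and we identify $\R^2$ with $\mathbb C$. For $f\in H^1(\Omega)$ and a finite measure $m$ on $\overline\Omega$, set
\[
D_\Omega(f):=\int_\Omega|\nabla f|^2\,dx,\qquad
\Var_m(f):=\min_{c\in\R}\frac1{m(\overline\Omega)}\int(f-c)^2\,dm,
\]
and define $\Lambda(\Omega,m)$ by
\begin{equation}\label{Lambda}
\frac1{\Lambda(\Omega,m)}=\sup\{\Var_m(f):\ f\in H^1(\Omega),\ D_\Omega(f)\le1\}.
\end{equation}
Our measures are nonzero and have either a bounded density with respect to area, or a density in $L^p$, $p>1$, with respect to arclength on $\partial\Omega$. The trace operator $H^1(\Omega)\to L^q(\partial\Omega)$ is compact for every finite $q$. Hence $0<\Lambda<\infty$, and in \eqref{Lambda} it suffices to use restrictions of functions in $C^\infty(\R^2)$. Multiplying $m$ by a constant does not change $\Lambda$, and
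\[
N(\Omega)=\Lambda(\Omega,dx),\qquad S(\Omega)=\Lambda(\Omega,ds),\qquad
\sigma_1(\Omega,\rho)\int_{\partial\Omega}\rho\,ds=\Lambda(\Omega,\rho\,ds).
\]

\begin{lemma}\label{compare}
Let $\Psi:\overline\Omega\to\overline{\Omega'}$ be a diffeomorphism and let $K\ge1$. Suppose that $\|D\Psi\|^2\le K|\det D\Psi|$ and $K^{-1}m'\le\Psi_*m\le Km'$. Then
\[
K^{-3}\Lambda(\Omega,m)\le\Lambda(\Omega',m')\le K^3\Lambda(\Omega,m).
\]
\end{lemma}

\begin{proof}
Composition with $\Psi$ changes the Dirichlet energy by a factor between $K^{-1}$ and $K$, and the variance by a factor between $K^{-2}$ and $K^2$.
\end{proof}

In particular, $\Lambda(\Psi(\Omega),\Psi_*m)=\Lambda(\Omega,m)$ if $\Psi$ is conformal. Moreover, $S$ and $N$ are continuous on any family of smooth domains whose boundaries vary continuously in $C^\infty$.

Next we check that the bound $\Sigma_b$ applies to Lipschitz domains.

\begin{lemma}\label{lip}
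Let $\Omega$ be a domain with $b$ boundary components, and let $\rho\in L^\infty(\partial\Omega)$ be positive. Then $\Lambda(\Omega,\rho\,ds)\le\Sigma_b$.
\end{lemma}

\begin{proof}
Apply the Riemann mapping theorem to each boundary component in turn. This gives a smooth domain $\omega$ and a conformal map $\psi:\omega\to\Omega$ which extends to a homeomorphism of the closures. Near each component of $\partial\omega$, the map $\psi$ is the Riemann map of a chord-arc domain, composed on both sides with maps which are conformal across the curves concerned. By Lavrentiev's theorem, the derivative of such a Riemann map belongs to a Hardy space $H^p$ with $p>1$, see \cite[Chapter 7]{Pom}. Therefore $(\psi^{-1})_*(\rho\,ds)=\tilde\rho\,ds$ with $\tilde\rho\in L^p(\partial\omega)$.

If $f\in C^\infty(\overline\omega)$, then $f\circ\psi^{-1}$ belongs to $H^1(\Omega)\cap C(\overline\Omega)$ and has the same energy and variance as $f$. Hence $\Lambda(\Omega,\rho\,ds)\le\Lambda(\omega,\tilde\rho\,ds)$. Choose smooth positive functions $\rho_j\to\tilde\rho$ in $L^p(\partial\omega)$. By the H\"older, trace and Poincar\'e inequalities, $\Var_{\rho_jds}(f)\to\Var_{\tilde\rho\,ds}(f)$ uniformly on $\{D_\omega(f)\le1\}$. Thus
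\[
\Lambda(\omega,\tilde\rho\,ds)=\lim_{j\to\infty}\Lambda(\omega,\rho_j\,ds)\le\Sigma_b.\qedhere
\]
\end{proof}

We also use the following known facts. The first is due to Jerison and Kenig \cite{JK}, and the second to Dahlberg \cite{Dah77,Dah79}. See also \cite{Ver}, and \cite{Mit} for domains with disconnected boundary.

\begin{lemma}\label{nt}
Let $\Omega$ be a domain.
\begin{enumerate}
\item Let $v\in H^1(\Omega)$ be harmonic, with weak normal derivative $g\in L^2(\partial\Omega)$. Then the nontangential maximal function of $\nabla v$ belongs to $L^2(\partial\Omega)$. Moreover, $\nabla v$ has nontangential limits, and $\nu\cdot\nabla v=g$, almost everywhere on $\partial\Omega$.
\item Harmonic measure is absolutely continuous with respect to arclength. A harmonic function whose nontangential maximal function belongs to $L^2(\partial\Omega)$ is the integral of its nontangential limits against harmonic measure.
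\end{enumerate}
\end{lemma}

\section{Families of oscillating boundaries}

Fix a smooth domain $\omega$ with $b$ boundary components and a compact metric space $T$. For $t\in T$, let $F_t:\overline\omega\to\R^2$ be a smooth embedding and let $\rho_t\in C^\infty(\partial\omega)$ be positive. Assume that both depend continuously on $t$ in the $C^\infty$ topology, and set
\[
\Omega_t:=F_t(\omega),\qquad m_t:=(F_t)_*(\rho_t\,ds).
\]
By Lemma \ref{compare}, the functions $\Lambda(\Omega_t,m_t)$ and $N(\Omega_t)$ are continuous on $T$. The next proposition is the construction of \cite{BN} with parameters.

\begin{prop}\label{osc}
For all large $n$ there are smooth domains $\Omega_{t,n}$, $t\in T$, with $b$ boundary components, such that $S(\Omega_{t,n})$ and $N(\Omega_{t,n})$ are continuous in $t$ and
\[
S(\Omega_{t,n})\to\Lambda(\Omega_t,m_t),\qquad N(\Omega_{t,n})\to N(\Omega_t)
\]
uniformly on $T$ as $n\to\infty$.
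\end{prop}

\begin{proof}
\emph{Step 1: construction.} Let $\Gamma$ be the disjoint union of $b$ copies of $\R/2\pi\mathbb Z$, and let $\gamma:\Gamma\to\partial\omega$ be a diffeomorphism. Put $\gamma_t=F_t\circ\gamma$, let $\nu_t(\tau)$ be the outward normal of $\Omega_t$ at $\gamma_t(\tau)$, and write $m_t=(\gamma_t)_*(w_t\,d\tau)$. After multiplying all the weights by one large constant, we may assume that $w_t>|\gamma_t'|$. The equation
\begin{equation}\label{amp}
\frac1{2\pi}\int_0^{2\pi}\sqrt{|\gamma_t'(\tau)|^2+a_t(\tau)^2\cos^2\theta}\,d\theta=w_t(\tau)
\end{equation}
then has a unique positive solution $a_t(\tau)$. By the implicit function theorem, $a_t$ is smooth and depends continuously on $t$ in $C^\infty(\Gamma)$.

Since $T$ is compact, there is $r_0>0$ such that each map
\[
(\tau,r)\mapsto\gamma_t(\tau)+r\nu_t(\tau)
\]
embeds $\Gamma\times[0,r_0]$ in $\R^2\setminus\Omega_t$, with Jacobian between two positive constants independent of $t$. For large $n$ set
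\[
h_{t,n}(\tau):=\frac{a_t(\tau)}n(2+\sin n\tau),\qquad
\Omega_{t,n}:=\Omega_t\cup\{\gamma_t(\tau)+r\nu_t(\tau):\ 0\le r<h_{t,n}(\tau)\}.
\]
This is a smooth domain with $b$ boundary components, and its boundary is parametrized by $\gamma_{t,n}=\gamma_t+h_{t,n}\nu_t$. For fixed $n$, the continuity in $t$ follows from Lemma \ref{compare}.

Uniformly in $t$ and $\tau$,
\[
|\gamma_{t,n}'(\tau)|=\sqrt{|\gamma_t'(\tau)|^2+a_t(\tau)^2\cos^2n\tau}+O(1/n).
\]
Dividing $\Gamma$ into intervals of length $2\pi/n$ and using \eqref{amp}, we obtain
\begin{equation}\label{weak}
\sup_{t\in T}\left|\int_\Gamma g\,\big(|\gamma_{t,n}'|-w_t\big)\,d\tau\right|\to0
\end{equation}
for continuous $g$. The functions $|\gamma_{t,n}'|-w_t$ are uniformly bounded, so \eqref{weak} holds uniformly for $g$ in any compact subset of $L^1(\Gamma)$.

\emph{Step 2: lower bounds for the eigenvalues.} Let $f$ be smooth with $D_{\Omega_{t,n}}(f)\le1$. Subtract a constant so that $\int_\omega f\circ F_t\,dx=0$. In this step all estimates are uniform in $t$ and $f$.

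Since $\Omega_t\subset\Omega_{t,n}$, the functions $f\circ F_t$ are bounded in $H^1(\omega)$. Hence $g:=f\circ\gamma_t$ lies in a fixed compact subset of $L^2(\Gamma)$. The Cauchy--Schwarz inequality along the normal segments gives
\begin{equation}\label{normal}
\int_\Gamma\ \sup_{0\le r\le h_{t,n}(\tau)}|f(\gamma_t(\tau)+r\nu_t(\tau))-g(\tau)|^2\,d\tau\le\frac Cn.
\end{equation}
By \eqref{normal}, and by \eqref{weak} applied to $1$, $g$ and $g^2$, the variance of $f$ with respect to arclength on $\partial\Omega_{t,n}$ is $\Var_{m_t}(f)+o(1)$. The estimate \eqref{normal} also implies
\[
\int_{\Omega_{t,n}\setminus\Omega_t}(1+f^2)\,dx\le \frac Cn,
\]
so the variances of $f$ with respect to area on $\Omega_{t,n}$ and on $\Omega_t$ differ by $o(1)$. As $D_{\Omega_t}(f)\le1$, taking the supremum over $f$ yields
\begin{equation}\label{oneside}
\frac1{S(\Omega_{t,n})}\le\frac1{\Lambda(\Omega_t,m_t)}+o(1),\qquad
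\frac1{N(\Omega_{t,n})}\le\frac1{N(\Omega_t)}+o(1).
\end{equation}

\emph{Step 3: upper bounds.} Let $t_j\to t$ and $n_j\to\infty$, and fix $f\in C^\infty(\R^2)$. The energy of $f$ on $\Omega_{t_j,n_j}$ and its variance with respect to area converge to the corresponding quantities on $\Omega_t$. By \eqref{weak}, its variance with respect to arclength converges to $\Var_{m_t}(f)$. Hence
\[
\limsup_{j\to\infty}S(\Omega_{t_j,n_j})\le\Lambda(\Omega_t,m_t),\qquad
\limsup_{j\to\infty}N(\Omega_{t_j,n_j})\le N(\Omega_t).
\]
Together with \eqref{oneside}, this gives convergence along every such sequence. The limits are continuous and $T$ is compact, so the convergence is uniform.
\end{proof}

Taking $T$ to be a point and using Lemma \ref{lip}, we obtain the following.

\begin{coro}\label{sup}
The supremum of $S$ over the domains with $b$ boundary components is $\Sigma_b$. The same holds if only smooth domains are allowed.
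\end{coro}

\section{Maximizers of the first Steklov eigenvalue}

We begin with the classical bound obtained from the coordinate functions.

\begin{lemma}\label{coord}
Every domain satisfies $2\sigma_1(\Omega)|\Omega|\le|\partial\Omega|$. Equality holds only for disks.
\end{lemma}

\begin{proof}
Translate $\Omega$ so that $\int_{\partial\Omega}x\,ds=0$, and put $I=\int_{\partial\Omega}|x|^2ds$. Testing with the two coordinates gives $\sigma_1I\le2|\Omega|$. On the other hand,
\[
4|\Omega|^2=\Big(\int_{\partial\Omega}x\cdot\nu\,ds\Big)^2\le I\,|\partial\Omega|.
\]
The inequality follows. In the case of equality, $x=c\nu$ almost everywhere on $\partial\Omega$ for a constant $c$. Then $\partial\Omega$ lies on a circle, so $\Omega$ is a disk.
\end{proof}

For a function $v$, define the symmetric trace-free matrix
\[
\Theta(v):=|\nabla v|^2\,\mathrm{Id}-2\,\nabla v\otimes\nabla v.
\]

\begin{lemma}\label{critical}
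Let $\Omega$ be a domain with $b$ boundary components and $S(\Omega)=\Sigma_b$. Then there are real eigenfunctions $v_1,\dots,v_k$ for $\sigma_1(\Omega)$ such that
\[
\sum_{i=1}^kv_i^2=1\quad\text{a.e. on }\partial\Omega,\qquad\sum_{i=1}^k\Theta(v_i)=0\quad\text{in }\Omega.
\]
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_1(\Omega)$, and let $V$ be the unit sphere in $L^2(\partial\Omega)$ of the corresponding eigenspace. Let $Z$ be the vector space of pairs $(X,\xi)$, where $X\in C_c^\infty(\R^2;\R^2)$ and $\xi\in L^\infty(\partial\Omega)$ has mean zero. For $v\in H^1(\Omega)$ define a linear functional on $Z$ by
\[
L_v(X,\xi):=\int_\Omega\Theta(v):DX\,dx-\sigma\int_{\partial\Omega}\xi v^2\,ds.
\]
We claim that
\begin{equation}\label{claim}
\text{for every $(X,\xi)\in Z$ there is $v\in V$ with $L_v(X,\xi)\le0$.}
\end{equation}

For small $\varepsilon>0$, the map $\Psi_\varepsilon=\mathrm{id}+\varepsilon X$ is a diffeomorphism of the plane, and $\Psi_\varepsilon(\Omega)$ is a Lipschitz domain with $b$ boundary components. Give its boundary the measure $(\Psi_\varepsilon)_*((1+\varepsilon\xi)ds)$, which has total mass $|\partial\Omega|$. The Dirichlet energy pulled back to $\Omega$ is
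\[
D_\varepsilon(f)=D_\Omega(f)+\varepsilon\int_\Omega\Theta(f):DX\,dx+O(\varepsilon^2)D_\Omega(f).
\]
By Lemma \ref{lip} and the assumption $S(\Omega)=\Sigma_b$, the first positive eigenvalue of this weighted problem is at most $\sigma$. Thus there is $v_\varepsilon\in H^1(\Omega)$ with
\[
D_\varepsilon(v_\varepsilon)\le\sigma,\qquad
\int_{\partial\Omega}v_\varepsilon^2(1+\varepsilon\xi)\,ds=1,\qquad
\int_{\partial\Omega}v_\varepsilon(1+\varepsilon\xi)\,ds=0.
\]
These functions are bounded in $H^1(\Omega)$, and $\int_{\partial\Omega}v_\varepsilon\,ds=O(\varepsilon)$. The variational characterization of $\sigma$ gives
\[
D_\Omega(v_\varepsilon)\ge\sigma\int_{\partial\Omega}v_\varepsilon^2\,ds-O(\varepsilon^2)
=\sigma-\varepsilon\sigma\int_{\partial\Omega}\xi v_\varepsilon^2\,ds-O(\varepsilon^2).
\]
Comparing with $D_\varepsilon(v_\varepsilon)\le\sigma$, we find $L_{v_\varepsilon}(X,\xi)\le O(\varepsilon)$.

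Along a sequence $\varepsilon\to0$, the functions $v_\varepsilon$ converge to some $v$, weakly in $H^1(\Omega)$ and strongly in $L^2(\partial\Omega)$. The limit has boundary norm one and boundary mean zero, so
\[
\sigma\le D_\Omega(v)\le\liminf D_\Omega(v_\varepsilon)\le\limsup D_\Omega(v_\varepsilon)\le\sigma.
\]
Therefore $v\in V$ and $\nabla v_\varepsilon\to\nabla v$ strongly in $L^2(\Omega)$. Passing to the limit proves \eqref{claim}.

The set $\{L_v:v\in V\}$ is compact and spans a finite-dimensional space $W$ of functionals on $Z$. Every linear form on $W$ is evaluation at some element of $Z$. If the convex hull of this set did not contain zero, a strictly separating linear form would contradict \eqref{claim}. Hence there are nonzero eigenfunctions $v_1,\dots,v_k$ with $\sum_iL_{v_i}=0$.

Taking $X=0$ shows that $\sum_iv_i^2$ is constant almost everywhere on $\partial\Omega$, and we normalize the constant to be one. Now extend $\sum_i\Theta(v_i)$ by zero to $\R^2$. Taking $\xi=0$ shows that the extension is divergence free in the sense of distributions on the whole plane. It has the form
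$\left(\begin{smallmatrix}p&q\\q&-p\end{smallmatrix}\right)$, so $p-iq$ satisfies the Cauchy--Riemann equation. An entire function with compact support vanishes, and hence $p=q=0$.
\end{proof}

\begin{prop}\label{rigid}
If $\Omega$ has $b$ boundary components and is not a disk, then $S(\Omega)<\Sigma_b$.
\end{prop}

\begin{proof}
By Lemma \ref{lip}, it suffices to show that $S(\Omega)=\Sigma_b$ forces $\Omega$ to be a disk. Let $\Phi=(v_1,\dots,v_k)$ be given by Lemma \ref{critical}, and write $\sigma=\sigma_1(\Omega)$. The identity $\sum_i\Theta(v_i)=0$ says that $|\nabla\Phi|^2=2|\partial_e\Phi|^2$ in $\Omega$ for every unit vector $e$. By Lemma \ref{nt}(1) it passes to the nontangential limits, and so
\[
|\nabla\Phi|^2=2|\partial_\nu\Phi|^2=2\sigma^2|\Phi|^2=2\sigma^2\qquad\text{a.e. on }\partial\Omega.
\]
The entries of $\nabla\Phi$ are harmonic. By both parts of Lemma \ref{nt}, the value of $\nabla\Phi$ at any interior point is an average of its boundary values. Thus $|\nabla\Phi|^2\le2\sigma^2$ in $\Omega$, and
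\[
\sigma|\partial\Omega|=\sigma\int_{\partial\Omega}|\Phi|^2\,ds=\int_\Omega|\nabla\Phi|^2\,dx\le2\sigma^2|\Omega|.
\]
Hence equality holds in Lemma \ref{coord}, and $\Omega$ is a disk.
\end{proof}

\section{The Blaschke--Santal\'o diagram}

We first show that conformal maps, which leave the weighted Steklov problem unchanged, move $N$ through its whole range. In the next two lemmas $\omega=\D\setminus H$ is a smooth domain, where $H\subset\D$ is compact and possibly empty.

\begin{lemma}\label{large}
Let $\varphi_a(z)=(z+a)/(1+az)$ for $0\le a<1$. Then $N(\varphi_a(\omega))\to N_*$ as $a\to1$.
\end{lemma}

\begin{proof}
Put $\omega_a=\varphi_a(\omega)=\D\setminus\varphi_a(H)$. The holes $\varphi_a(H)$ shrink to the point $1$. By the extension theorem and the Poincar\'e inequality, every $f\in H^1(\omega)$ has an extension to $\D$ with energy at most $CD_\omega(f)$. By conformal invariance, the same constant $C$ works for every $\omega_a$.

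Let $f_a$ be a first nonconstant Neumann eigenfunction of $\omega_a$ with energy one. Extend it in this way and subtract its mean over $\D$. The resulting functions are bounded in $H^1(\D)$. Every sequence $a\to1$ therefore has a subsequence along which they converge to some $f$, weakly in $H^1(\D)$ and strongly in $L^2(\D)$. Each compact subset of $\D$ lies in $\omega_a$ for $a$ near $1$, so $D_\D(f)\le1$. The area of the holes tends to zero, so $1/N(\omega_a)$, which is the variance of $f_a$ on $\omega_a$, converges to the variance of $f$ on $\D$. The latter is at most $1/N_*$. Hence $\liminf N(\omega_a)\ge N_*$, and \eqref{SW} gives the opposite bound.
\end{proof}

\begin{lemma}\label{small}
For $0\le s<1$ let
\[
G_s(z):=\int_0^z\frac{d\zeta}{1-s^2\zeta^2}.
\]
These maps are conformal embeddings of $\overline\D$ which depend continuously on $s$ in $C^\infty$. Moreover, $G_0$ is the identity and $N(G_s(\omega))\to0$ as $s\to1$.
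\end{lemma}

\begin{proof}
For $s>0$ we have $G_s(z)=s^{-1}\operatorname{artanh}(sz)$, so only the last assertion needs proof. Let $s\ge1/2$ and $\ell=G_s(1)$, and note that $\ell\to\infty$ as $s\to1$. The image $G_s(\D)$ lies in the rectangle $[-\ell,\ell]\times[-\pi/2,\pi/2]$. It is convex, because
\[
\operatorname{Re}\Big(1+\frac{zG_s''(z)}{G_s'(z)}\Big)=\operatorname{Re}\frac{1+s^2z^2}{1-s^2z^2}>0.
\]
Since $s^{-1}\arctan s\ge\pi/4$, it contains the open rhombus with vertices $\pm\ell$ and $\pm i\pi/4$. The holes $G_s(H)$ stay in a fixed bounded set.

Consequently, for $s$ near $1$, each of the regions $\{x_1>\ell/2\}$ and $\{x_1<-\ell/2\}$ contains at least a fixed fraction of the area of $G_s(\omega)$. The function $x_1$ thus has variance at least $c\ell^2$ and energy at most $2\pi\ell$. This gives $N(G_s(\omega))\le C/\ell$.
\end{proof}

We can now prove the two planar theorems.

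\begin{proof}[Proof of Theorem \ref{fixedb}]
A disk gives the point $(2\pi,N_*)$. By \eqref{SW} and Proposition \ref{rigid}, every other domain with $b$ boundary components gives a point of $(0,\Sigma_b)\times(0,N_*)$. It remains to realize a given point $(\alpha,\beta)$ of this open rectangle by a smooth domain.

Choose a smooth domain $\omega$ with $b$ boundary components and a smooth positive weight $\rho_0$ such that
\[
\Lambda(\omega,\rho_0\,ds)>\alpha.
\]
Conformal maps preserve this inequality if the measure is pushed forward. The Riemann map of the region bounded by the outer component of $\partial\omega$ is a diffeomorphism up to the boundary, so we may assume that $\omega=\D\setminus H$ as above. By Lemma \ref{large}, we may also assume that $N(\omega)>\beta$. By Lemma \ref{small}, there is $s_1\in(0,1)$ with $N(G_{s_1}(\omega))<\beta$.

Points have zero capacity in the plane. Hence there is a smooth function $f$ with $D_\omega(f)<\alpha/9$ which equals $1$ on one arc of $\partial\omega$ and $0$ on another. Let $\rho_1$ be a smooth positive weight which gives each of these arcs at least one third of the total mass. Then $\Var_{\rho_1ds}(f)\ge1/9$, and so
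\[
\Lambda(\omega,\rho_1\,ds)<\alpha.
\]

Apply Proposition \ref{osc} with parameters $(s,t)\in[0,s_1]\times[0,1]$, embeddings $G_s$, and weights $\rho_t=(1-t)\rho_0+t\rho_1$. We obtain smooth domains $\Omega_{s,t,n}$ with $b$ boundary components. Since $G_s$ is conformal,
\[
S(\Omega_{s,t,n})\to\Lambda(\omega,\rho_t\,ds),\qquad N(\Omega_{s,t,n})\to N(G_s(\omega))
\]
uniformly. The first limit depends only on $t$, and the second only on $s$. Thus we can fix $n$ so large that, for all $s$ and $t$,
\[
S(\Omega_{s,0,n})>\alpha>S(\Omega_{s,1,n}),\qquad
N(\Omega_{0,t,n})>\beta>N(\Omega_{s_1,t,n}).
\]
Both functions are continuous in $(s,t)$. By the Poincar\'e--Miranda theorem, there is a parameter at which $S(\Omega_{s,t,n})=\alpha$ and $N(\Omega_{s,t,n})=\beta$.
\end{proof}

Corollary \ref{nomax} follows by projecting $\E_b$ onto the first coordinate.

\begin{proof}[Proof of Theorem \ref{main}]
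A Lipschitz domain has finitely many boundary components, so $\E=\bigcup_{b\ge1}\E_b$. Corollary \ref{sup} and \eqref{8pi} give $\sup_b\Sigma_b=8\pi$. The theorem now follows from Theorem \ref{fixedb}.
\end{proof}

\section{Convex domains in higher dimensions}

Let $d\ge3$. Our example is a thin plate of affine thickness over the base
\[
K:=K_0\times(0,\tfrac12)^{d-3}\subset\R^{d-1},\qquad K_0:=\{x_1>0,\ x_2>0,\ x_1+x_2<1\}.
\]
For small $\eta$ put $q(x)=1+\eta x_1$. The mean of $q$ over $K$ is $1+\eta/3$. Define
\[
A(\eta):=\inf_g\frac{\int_Kq|\nabla g|^2}{\min_c\int_Kq(g-c)^2},\qquad
B(\eta):=\inf_g\frac{\int_Kq|\nabla g|^2}{\min_c\int_K(g-c)^2},
\]
where $g$ ranges over the nonconstant functions in $H^1(K)$.

\begin{lemma}\label{base}
For all small $\eta>0$ we have $(1+\eta/3)A(\eta)<B(\eta)$.
\end{lemma}

\begin{proof}
The Neumann eigenfunctions of $K_0$ are those of the unit square which are even under reflection in the line $x_1+x_2=1$. Hence $A(0)=B(0)=\mu_1(K)=\pi^2$ is a simple eigenvalue, with eigenfunction $u=\cos\pi x_1-\cos\pi x_2$. First order perturbation theory gives
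\[
B'(0)=\frac{\int_Kx_1|\nabla u|^2}{\int_Ku^2},\qquad
A'(0)=B'(0)-\pi^2\frac{\int_Kx_1u^2}{\int_Ku^2}.
\]
We have $\int_{K_0}u^2=1/2$ and
\begin{align*}
\int_{K_0}x_1u^2
&=\int_0^1\Big(r(1-r)+\frac{(1-r)^2}2\Big)\cos^2\pi r\,dr-\frac1\pi\int_0^1r\sin2\pi r\,dr\\
&=\Big(\frac16-\frac1{8\pi^2}\Big)+\frac1{2\pi^2}=\frac16+\frac3{8\pi^2}.
\end{align*}
Therefore
\[
\frac d{d\eta}\Big|_{\eta=0}\log\frac{(1+\eta/3)A(\eta)}{B(\eta)}
=\frac13-\Big(\frac13+\frac3{4\pi^2}\Big)<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Fix $\eta$ as in Lemma \ref{base}, write $A=A(\eta)$ and $B=B(\eta)$, and consider the convex polytopes
\[
\Omega_\varepsilon:=\{(x,z):\ x\in K,\ 0<z<\varepsilon q(x)\}.
\]
Test functions independent of $z$ give $\mu_1(\Omega_\varepsilon)\le A$. Also,
\[
|\Omega_\varepsilon|=\varepsilon(1+\eta/3)|K|,\qquad|\partial\Omega_\varepsilon|\ge2|K|.
\]

To bound $\sigma_1$ from below, let $f$ be smooth with $\int_{\Omega_\varepsilon}|\nabla f|^2=1$. Set $f_t(x)=f(x,t\varepsilon q(x))$ for $0\le t\le1$, and $g=\int_0^1f_t\,dt$. Subtract a constant from $f$ so that $\int_Kg=0$. By the chain rule,
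\begin{equation}\label{fibre}
\varepsilon\int_0^1\!\!\int_Kq\,|\nabla f_t|^2\,dx\,dt\le1+\varepsilon^2\eta^2.
\end{equation}
Jensen's inequality and the definition of $B$ give the first estimate below. The second is the Cauchy--Schwarz inequality along vertical segments:
\begin{equation}\label{L2}
\|g\|_{L^2(K)}^2\le\frac{1+\varepsilon^2\eta^2}{\varepsilon B},\qquad
\|f_t-g\|_{L^2(K)}^2\le(1+\eta)\varepsilon.
\end{equation}
The bottom and top faces have area elements $dx$ and $\sqrt{1+\varepsilon^2\eta^2}\,dx$. By \eqref{L2}, they contribute at most $2/(\varepsilon B)+C$ to $\int_{\partial\Omega_\varepsilon}f^2$, with $C$ independent of $f$ and of $\varepsilon\le1$. By the trace inequality on $K$, \eqref{fibre} and \eqref{L2}, the lateral faces contribute
\[
\varepsilon\int_0^1\!\!\int_{\partial K}qf_t^2\,dS\,dt\le C\varepsilon\int_0^1\|f_t\|_{H^1(K)}^2\,dt\le C.
\]
Hence $1/\sigma_1(\Omega_\varepsilon)\le2/(\varepsilon B)+C$, and
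\[
\limsup_{\varepsilon\to0}\frac{\mu_1(\Omega_\varepsilon)|\Omega_\varepsilon|}{\sigma_1(\Omega_\varepsilon)|\partial\Omega_\varepsilon|}\le\frac{(1+\eta/3)A}{B}<1.\qedhere
\]
\end{proof}

\begin{rem}
The example works because the barycenter of $u^2\,dx$ differs from that of the base $K$. For $d=2$ the base is an interval and the two barycenters coincide, so the first variation in Lemma \ref{base} vanishes.
\end{rem}

\end{document}
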